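\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\fb}{\overline{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tree}{Tree}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\mpe}{mpe}

\begin{document}

\title{Functional graphs of generalized cyclotomic mappings over all finite fields, and their isomorphism problem}
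\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized cyclotomic mapping of $\IF_q$ of index $d$ is specified by $O(d\log q)$ bits, while its functional graph has $q$ vertices. Bors, Panario and Wang gave algorithms that describe the rooted trees and the connected components of this graph. Their cost contains a factor $2^{\Theta(d^2\mu)}$, where $\mu$ is the largest exponent in the prime factorization of $q-1$. For fixed $d$, this gives quantum polynomial time for most $q$, but not for all. We replace that factor by $(\mu+2)^{O(d)}$. This gives quantum polynomial time for every $q$, and for the trees the exponent is optimal up to a constant. We then solve the isomorphism problem, for which only special cases were known. For fixed $d$, isomorphism of two such graphs can be decided on a quantum computer in quasi-polynomial time for every $q$, and in polynomial time for almost all $q$. Isomorphism of two given components takes polynomial time for every $q$. Under the Exponential Time Hypothesis, the cost of deciding isomorphism of the graphs cannot be subexponential in $d$ and polynomial in $\log q$.
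\end{abstract}

\section{Introduction}\label{sec1}

A function $g:X\rightarrow X$ on a finite set defines a \emph{finite dynamical system}. Its behavior under iteration is recorded by the \emph{functional graph} $\Gamma_g$, which has vertex set $X$ and arcs $x\rightarrow g(x)$. The points lying on cycles are \emph{periodic} and form the set $\per(g)$. The other points are \emph{transient}. The rooted tree $\Tree(x)$ is obtained by attaching to the root $x$ the trees $\Tree(y)$ of all transient $y$ with $g(y)=x$. Every connected component of $\Gamma_g$ has exactly one cycle, and it is determined up to isomorphism by the cyclic sequence of trees along that cycle.

Functional graphs that are listed arc by arc are easy to compare; see Konyagin et al.~\cite{KLM}. When $g$ is given by a short formula, such a list is exponentially long, and one has to use arithmetic instead. Sha \cite{Sha} did this for endomorphisms of finite cyclic groups, and Deng \cite{Deng} for their affine maps, which covers monomial functions of finite fields. We are concerned with the following wider class.

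\begin{definition}
Let $q>2$ be a prime power, let $d\mid q-1$, and let $\omega$ be a primitive element of $\IF_q$. Put $C_i:=\omega^i\langle\omega^d\rangle$ for $0\leq i<d$, and $C_d:=\{0\}$. A function $f:\IF_q\rightarrow\IF_q$ is a \emph{generalized cyclotomic mapping of index $d$} if $f(0)=0$ and $f(x)=a_ix^{r_i}$ on $C_i$ for $0\leq i<d$, with constants $a_i\in\IF_q$ and $0\leq r_i\leq q-2$.
\end{definition}

Throughout, $s:=(q-1)/d$, and $\mu:=\mpe(q-1)$ is the largest exponent in the prime factorization of $q-1$. For $i<d$ we identify $\omega^{i+dx}\in C_i$ with $x\in\IZ/s\IZ$. There is an \emph{induced function} $\fb$ on $\{0,\ldots,d\}$ with $f(C_i)\subseteq C_{\fb(i)}$. When $\fb(i)<d$, the restriction of $f$ to $C_i$ becomes an affine map $A_i(x)=\alpha_ix+\beta_i$ of $\IZ/s\IZ$. Every choice of $\fb$ with $\fb(d)=d$ and of the maps $A_i$ occurs: take $r_i=\alpha_i$ and $a_i=\omega^{\fb(i)+d\beta_i-\alpha_ii}$, or $a_i=0$ if $\fb(i)=d$.

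The graphs $\Gamma_f$ were studied in depth by Bors, Panario and Wang \cite{BPW}. (Average cycle statistics in the bijective case were recently found by Teixeira \cite{Tei}.) The main result of \cite{BPW}, Theorem 5.1.9 there, bounds the cost of three tasks.
\begin{itemize}
\item Problem 1: parametrize the cycles of $f$ by representatives and lengths.
\item Problem 2: compute a \emph{partition-tree register} of $f$. This is a partition of each $C_i$ by congruences, together with the isomorphism type of $\Tree(x)$ on each block.
\item Problem 3: given the register and a periodic point with its cycle length, describe the sequence of trees along the cycle of that point.
\end{itemize}
The algorithms use queries for discrete logarithms, orders and factorizations, which a quantum computer answers in polynomial time. The bound for Problem 1 is polynomial in $d$ and $\log q$. The bound for Problem 2 is
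\[
O\bigl(d^3\mu\,2^{(3d^2+d)\mu+2d}\log^{1+o(1)}q\bigr)
\]
bit operations, and the bound for Problem 3 contains the factor $2^{d^2\mu+d}$. Since $\mu$ can be of order $\log q$, these two bounds can be powers of $q$ even when $d$ is fixed.

The problem of deciding whether $\Gamma_f\cong\Gamma_g$ is solved in \cite[Subsection 5.3]{BPW} in four special cases: index $1$, bijective $A_i$, bijective induced function, and short cycles. In the second and third case the cost is polynomial in the number $\tau(q-1)$ of divisors of $q-1$, which can be as large as $q^{c/\log\log q}$. The general case is left open there, and is expected to be hard even for fixed $d$.

We prove the following; the precise statements are in Subsection \ref{subsec5P1}.
\begin{itemize}
\item Problems 2 and 3 can be solved with $(\mu+2)^{O(d)}\log^{1+o(1)}q$ bit operations and $O(d)$ queries. For fixed $d$, all three problems thus take quantum polynomial time over \emph{every} finite field. For Problem 2 the exponent $O(d)$ cannot be replaced by $o(d)$ (Theorem \ref{mainTheo}).
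\item For fixed $d$, and with no assumption on $f$ and $g$, one can decide whether $\Gamma_f\cong\Gamma_g$ in quantum time $(\log q)^{O(\log\log q)}$. The time is polynomial for almost all $q$. Two given components can be compared in polynomial time for all $q$ (Theorem \ref{isoTheo}).
\item An isomorphism test of cost $2^{o(d)}\log^{O(1)}q$ would give a subexponential algorithm for 3-SAT (Theorem \ref{hardTheo}).
\end{itemize}
We do not obtain polynomial time for \emph{all} $q$ in the comparison of entire graphs. Section \ref{sec6} identifies the step at which the factor $\log\log q$ enters. An isomorphism test cannot work by listing the types of components: for $d=3$ there may be $q^{c}$ of them (Proposition \ref{manyCompProp}). This answers \cite[Problem 6.3.3]{BPW} in the negative.

Our approach has four steps.
\begin{enumerate}
\item The iterated images of a single coset are nested or disjoint. Hence very few of the truth value patterns considered in \cite{BPW} can occur.
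\item The trees along a cycle are governed by at most $d+1$ residues, which we call phases.
\item The multiset of tree sequences of the fixed points of $f^n$ is a linear combination of at most $2^d$ vectors that do not depend on $n$. These vectors may be too long to write down, but their inner products can be computed.
\item The coefficients of this combination are strong divisibility functions of $n$. An argument with heights shows that few values of $n$ need to be tested.
\end{enumerate}

The coordinates, the partitions, the computational model, and the counting of pre-images through pairwise consistency of congruences all come from \cite{BPW}. Testing equality of distributions through their Euclidean distance is a known device; see \cite{CMR} for probabilistic automata. The use of Cramer's rule in Step 4 follows the gap principles from the theory of unit equations \cite{EG}.

\section{Preparations}\label{sec2}

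\subsection{Residue classes and periodic points}\label{subsec2P1}

A \emph{class} in $C_i$, for $i<d$, is a residue class whose modulus divides $s$. The only class in $C_d$ is $C_d$ itself. The image of a class under $f$ is a class. The non-empty fibers of $f^t$ on $C_i$ are classes whose size depends only on $i$ and $t$. We make repeated use of the general Chinese Remainder Theorem (cf.~\cite[Proposition 2.2.1]{BPW}), in the following form.

\begin{lemma}\label{hellyLem}
If the classes $F_1,\ldots,F_k$ meet pairwise, then their intersection is a class of size $\gcd(|F_1|,\ldots,|F_k|)$. Likewise, a system of congruences $t\equiv b_j\pmod{m_j}$ over $\IZ$ is solvable if and only if $\gcd(m_j,m_{j'})\mid b_j-b_{j'}$ for all $j,j'$.
\end{lemma}

Let $\pi$ be the permutation of $\per(f)$ induced by $f$. Put $P_i:=\per(f)\cap C_i$, and for a cycle $\gamma$ of $\fb$ put $P_\gamma:=\bigcup_{i\in\gamma}P_i$. We write $\Fix(f^n)$ for the set of fixed points of $f^n$.

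\begin{lemma}\label{periodicLem}
Let $\gamma$ be a cycle of $\fb$ of length $\ell$, and let $i\in\gamma$.
\begin{enumerate}
\item The set $P_i$ is a class, and $f^{\ell\mu}(C_i)=P_i$. All cycle lengths of $f$ on $P_\gamma$ divide $\ell(q-1)\phi(q-1)$.
\item If $E\subseteq P_\gamma$ is a class, then any two of the classes $\pi^u(E)$, $u\in\IZ$, are equal or disjoint.
\item If $E,E'\subseteq P_\gamma$ are classes, then $\{u\in\IZ:\pi^u(E)\cap E'\neq\emptyset\}$ is empty or a residue class. It can be found with $O((d+\mu)\log^{1+o(1)}q)$ bit operations, one discrete logarithm and one multiplicative order, to a modulus below $q^2$.
\item Each set $\Fix(f^n)\cap C_i$ is empty or a class. Any two non-empty sets of this form meet.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything is trivial for $\gamma=(d)$, so let $i<d$. On $C_i$, the iterate $f^\ell$ is an affine map $\Acal(x)=ax+b$, and we may take $1<a\leq s+1$.

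(1) The images of the maps $\Acal^k$ form a decreasing sequence of classes with moduli $\gcd(a^k,s)$. It is constant from $k=\mu$ on, and so equals $P_i$ from there. Let $s''=\gcd(a^\mu,s)$ and $s'=s/s''$. Then $s'$ is coprime to $a$ and to $s''$. Reduction modulo $s'$ identifies the action of $\Acal$ on $P_i$ with an affine permutation of $\IZ/s'\IZ$. The order of this permutation divides $s'\phi(s')$.

(2) These classes all have the same size. So two of them that lie in the same coset have the same modulus.

(3) Say $E'\subseteq C_i$. Only one $u_0\in\{0,\ldots,\ell-1\}$ has $\pi^{u_0}(E)\subseteq C_i$, and we must have $u=u_0+\ell k$. Let $\pi^{u_0}(E)$ be the class of $x$ modulo $m$, and $E'$ the class of $y$ modulo $m'$. Then $\pi^u(E)$ is the class of $\Acal^k(x)$ modulo $m$. All points of $P_i$ agree modulo $s''$. So $\pi^u(E)$ meets $E'$ if and only if $\Acal^k(x)\equiv y$ modulo $m_0:=\gcd(m,m',s')$. As $\Acal$ permutes $\IZ/m_0\IZ$, the set of such $k$ is empty or a residue class. As in \cite[Subsection 2.4]{BPW}, for $k\geq0$ the condition reads
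\[
a^k\bigl((a-1)x+b\bigr)\equiv(a-1)y+b\pmod{(a-1)m_0},
\]
and $a$ is a unit for this modulus. After canceling the common factor of $(a-1)x+b$ and the modulus, one discrete logarithm and one order give all solutions.

(4) The set is empty unless $\ell\mid n$, and then it is the solution set of a linear congruence. It remains to show that if $\Acal^k$ and $\Acal^{k'}$ both have fixed points, then they have a common one. We may work modulo a prime power $p^e$. If $a\not\equiv1\pmod p$, then $\Acal$ itself has a fixed point. Otherwise $\Acal$ lies in a $p$-group of permutations, so one of $\Acal^k$, $\Acal^{k'}$ is a power of the other.
\end{proof}

\subsection{Counting phase vectors}\label{subsec2P2}

Let $l_1,\ldots,l_k\leq q$ be positive integers, let $G=\prod_a\IZ/l_a\IZ$, and let $H\geq0$ be an integer. The \emph{state} $\sigma(c)\in\{0,\ldots,H,\ast\}^k$ of $c\in G$ is defined as follows. Its $a$-th entry is the least non-negative residue of $c_a$ if that residue is at most $H$, and is $\ast$ otherwise. We write $\one=(1,\ldots,1)$.

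\begin{lemma}\label{countLem}
Let $\Bcal$ be a set of states. Let $\Psi\subseteq G$ be given either by at most $k^2$ linear congruences, or as a coset of a cyclic subgroup. Then the number of $c\in\Psi$ such that $\sigma(c-t\one)\notin\Bcal$ for all $t\in\IZ$ can be computed with $(H+2)^{O(k^2)}\log^{O(1)}q$ bit operations.
\end{lemma}

\begin{proof}
The \emph{pattern} of $c$ is the list of truth values of the congruences
\[
c_a-c_b\equiv u\pmod{\gcd(l_a,l_b)}\qquad(a<b,\ |u|\leq H).
\]
For one pair $a<b$, these congruences divide $G$ into at most $2H+2$ parts. Each part is defined by a single congruence, except that one part may be the complement of all the others. Hence there are at most $(2H+2)^{k^2}$ patterns. The indicator function of each is a signed sum of at most $(2H+2)^{k^2}$ indicator functions of systems of linear congruences. The number of solutions in $\Psi$ of such a system is found in polynomial time from a Smith normal form \cite{KB}. So we can count the elements of $\Psi$ with each pattern.

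It remains to show that the pattern decides whether $c$ is to be counted. The indicator function of an entry $\ast$ is $1$ minus the sum of the indicator functions of the other possible entries. So, as a function of $t$, the indicator function of $\sigma(c-t\one)\in\Bcal$ is an explicit integer combination of the indicator functions of the systems
\[
t\equiv c_a-u_a\pmod{l_a}\quad(a\in A),\qquad A\subseteq\{1,\ldots,k\},\quad 0\leq u_a\leq H.
\]
The coefficients do not depend on $c$. The solutions of such a system have density $1/\lcm(l_a:a\in A)$ or $0$. By Lemma \ref{hellyLem}, the pattern tells us which. Thus we can compute from the pattern the density of the periodic set $\{t:\sigma(c-t\one)\in\Bcal\}$. This set is empty exactly when its density is $0$.
\end{proof}

\subsection{Linear relations among strong divisibility functions}\label{subsec2P3}

\begin{definition}\label{strongDef}
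Let $N$ be a positive integer. A function $D$ from the divisors of $N$ to the non-negative integers is a \emph{strong divisibility function} if
\begin{enumerate}
\item its support is closed under gcds and under passing to multiples that divide $N$; and
\item $D(\gcd(m,n))=\gcd(D(m),D(n))$ for all $m,n$ in its support.
\end{enumerate}
Let $k$ be $1$ or a prime power. If the set of $n$ with $D(n)>0$ and $k\mid D(n)$ is non-empty, then it consists of the multiples of one number $\rho_D(k)$ that divide $N$. We call the numbers $\rho_D(k)$ the \emph{ranks} of $D$.
\end{definition}

\begin{proposition}\label{testProp}
For each $R$ there is an explicit constant $C(R)$ with the following property. Let $D_1,\ldots,D_R$ be strong divisibility functions on the divisors of $N$, and let $\vv_1,\ldots,\vv_R$ be vectors in a rational vector space. If $\sum_rD_r(n)\vv_r\neq0$ for some $n\mid N$, then this holds for an $n$ that is the least common multiple of at most $C(R)\log\log(16N)$ ranks of the $D_r$.
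\end{proposition}

The proof rests on a lemma about \emph{arrays}. An array is a matrix $y=(y_{r,\lambda})$ of positive integers, with rows $r=1,\ldots,m$ and with columns $y_\lambda$ indexed by a non-empty finite set $\Omega$. A prime \emph{occurs in} $\lambda$ if it divides an entry of $y_\lambda$. The array is \emph{$\epsilon$-sparse} if every prime occurs in at most $\epsilon|\Omega|$ columns. It is \emph{separated} if every column has pairwise distinct entries. For $U\subseteq\Omega$ we put
\[
y_r(U):=\lcm(y_{r,\lambda}:\lambda\in U),\qquad z(U):=\bigl(1/y_1(U),\ldots,1/y_m(U)\bigr).
\]

\begin{lemma}\label{gapLem}
Put $k_1=1$, $k_m=(8m^3+1)k_{m-1}$ and $\epsilon_m=1/(10m^2k_m)$. For every separated, $\epsilon_m$-sparse array with $m$ rows, the vectors $z(U)$ with $1\leq|U|\leq k_m$ span $\IQ^m$.
\end{lemma}

\begin{proof}
For $v\in(\IQ^\ast)^m$ we define a height by
\[
h_p(v):=\bigl(\max_r\nu_p(v_r)-\min_r\nu_p(v_r)\bigr)\log p,\qquad h(v):=\sum_ph_p(v),
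\]
where $\nu_p$ is the $p$-adic valuation. The height is unchanged by scaling and by entrywise inversion. It is subadditive under the entrywise product $vv'$. For a primitive integer vector, it is the logarithm of the least common multiple of the entries. Also $h(z(U))\leq\sum_{\lambda\in U}h(y_\lambda)$, since $|\max_\lambda a_\lambda-\max_\lambda b_\lambda|\leq\max_\lambda|a_\lambda-b_\lambda|$.

We use induction on $m$, the case $m=1$ being trivial. Let $m\geq2$, and put $k=k_{m-1}$, $t=8m^3k$ and $\epsilon=\epsilon_m$. Then $k_m=k+t$, $4\epsilon\leq\epsilon_{m-1}$ and $\epsilon\leq1/(10m^2t)$. We first prove the following.

\medskip
\noindent$(\dagger)$ \emph{Let $y'$ be a separated, $4\epsilon$-sparse array with $m$ rows, whose columns have height at most $\theta$. If $c'\in(\IQ^\ast)^m$ is orthogonal to the vectors $z'(U)$ of this array for $1\leq|U|\leq k$, then $h(c')\leq m^3k\theta$.}
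\medskip

Indeed, $\theta\geq\log2$ by separation. Deleting a row and using the induction hypothesis, we find $m-1$ linearly independent vectors among these $z'(U)$. Scaled to primitive integer vectors, they have entries at most $e^{k\theta}$. By Cramer's rule, $c'$ is proportional to the vector of their signed maximal minors. These are $m$ non-zero integers of absolute value at most $(m-1)!\,e^{(m-1)k\theta}\leq e^{m^2k\theta}$. This gives $(\dagger)$.

Now suppose that $c\neq0$ is orthogonal to all $z(U)$ with $1\leq|U|\leq k_m$. No entry of $c$ vanishes, since otherwise we could delete that row and contradict the induction hypothesis. Order the columns by height. Let $\Omega_-$ consist of the first $\lceil|\Omega|/2\rceil$ columns and $\Omega_+$ of the last $\lceil|\Omega|/2\rceil$. Let $\eta>0$ be the largest height on $\Omega_-$, so that all heights on $\Omega_+$ are at least $\eta$. By $(\dagger)$ applied to $\Omega_-$,
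\begin{equation}\label{firstEq}
h(c)\leq m^3k\eta.
\end{equation}

Draw $\lambda_1,\ldots,\lambda_t$ independently and uniformly from $\Omega_+$, and let $B$ be the set of columns drawn. A given prime occurs in a given draw with probability at most $2\epsilon$. Define a new array by $y'_{r,\lambda}:=y_r(B\cup\{\lambda\})/y_r(B)$. Thus
\begin{equation}\label{shiftEq}
\nu_p(y'_{r,\lambda})=\max\{0,\nu_p(y_{r,\lambda})-\nu_p(y_r(B))\},\qquad z(B\cup U)=z(B)z'(U).
\end{equation}
We bound the probabilities of two unwanted events.

Call $\lambda$ \emph{spoiled} if $y'_\lambda$ has two equal entries. For each pair of entries of $y_\lambda$, fix a prime at which their valuations differ. If none of these at most $m^2/2$ primes occurs in a column of $B$, then $\lambda$ is not spoiled. So $\lambda$ is spoiled with probability at most $m^2t\epsilon$. By Markov's inequality, the probability that more than $|\Omega|/8$ columns are spoiled is at most $8m^2t\epsilon$.

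Let $\xi_i$ be the proportion of $h(y_{\lambda_i})=\sum_ph_p(y_{\lambda_i})$ that comes from primes occurring in some $\lambda_j$ with $j\neq i$. Conditioning on $\lambda_i$ shows that $\xi_i$ has expectation at most $2t\epsilon$. So $\sum_i\xi_i>t/2$ has probability at most $4t\epsilon$.

The two probabilities add up to at most $9m^2t\epsilon<1$, and we fix an outcome in which neither event happens. If a prime $p$ occurs in the draw $\lambda_i$ and in no other, then $h_p(z(B))=h_p(y_{\lambda_i})$. Therefore
\begin{equation}\label{largeEq}
\Sigma:=h(z(B))\geq\sum_i(1-\xi_i)h(y_{\lambda_i})\geq t\eta/2.
\end{equation}

By (\ref{shiftEq}), every column satisfies
\[
h(y'_\lambda)\leq h(y_\lambda)+\sum_{p\text{ occurs in }y_\lambda}h_p(z(B)).
\]
By sparseness, the last sum has average at most $\epsilon\Sigma$ over $\lambda\in\Omega$. So it exceeds $8\epsilon\Sigma$ for at most $|\Omega|/8$ columns. Remove these columns and the spoiled ones from $\Omega_-$. At least $|\Omega|/4$ columns remain. On them, $y'$ is separated, is $4\epsilon$-sparse (as $y'_{r,\lambda}\mid y_{r,\lambda}$), and has heights at most $\eta+8\epsilon\Sigma$. By (\ref{shiftEq}), the vector $c\,z(B)$ is orthogonal to $z'(U)$ for $1\leq|U|\leq k$. Hence $(\dagger)$ gives $h(c\,z(B))\leq m^3k(\eta+8\epsilon\Sigma)$. Together with (\ref{firstEq}) and (\ref{largeEq}), this yields
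\[
\Sigma\leq h(c)+h(c\,z(B))\leq m^3k(2\eta+8\epsilon\Sigma)\leq\bigl(\tfrac12+t\epsilon\bigr)\Sigma<\Sigma,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{testProp}]
Put $\epsilon:=\epsilon_R/R^R$. We first note that for every $\epsilon$-sparse array with at most $R$ rows, $\one$ lies in the span of the $z(U)$ with $U\neq\emptyset$. Indeed, each column partitions the rows according to which entries are equal, and some partition occurs for a proportion at least $R^{-R}$ of the columns. Keep only these columns, and only one row from each part. The result is separated and $\epsilon_R$-sparse. By Lemma \ref{gapLem}, the $z(U)$ formed from these columns span all vectors that are constant on the parts.

Let $n$ be minimal under divisibility with $\sum_rD_r(n)\vv_r\neq0$. Discard the functions with $D_r(n)=0$, as they vanish on all divisors of $n$. The ranks $\rho_{D_r}(1)$ of the remaining functions divide $n$. Say that a rank $\rho\mid n$ \emph{covers} a prime $\lambda\mid n$ if $\rho\nmid n/\lambda$. If a set of ranks dividing $n$ covers all prime divisors of $n$, then its least common multiple is $n$.

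We begin by choosing the ranks $\rho_{D_r}(1)$. Let $\Omega$ be a non-empty set of prime divisors of $n$ that they do not cover. For $\lambda\in\Omega$ we have $D_r(n/\lambda)>0$, so $y_{r,\lambda}:=D_r(n)/D_r(n/\lambda)$ is a positive integer. By Definition \ref{strongDef},
\[
D_r\Bigl(n\Big/\prod_{\lambda\in U}\lambda\Bigr)=D_r(n)/y_r(U)\qquad(U\subseteq\Omega).
\]
By the minimality of $n$, the linear map $v\mapsto\sum_rv_rD_r(n)\vv_r$ vanishes on all $z(U)$ with $U\neq\emptyset$. It does not vanish on $\one$. So the array $y$ is not $\epsilon$-sparse. Hence there are a prime $p$ and a row $r$ such that $p\mid y_{r,\lambda}$ for more than $\epsilon|\Omega|/R$ elements $\lambda\in\Omega$. With $e=\nu_p(D_r(n))$, the rank $\rho_{D_r}(p^e)$ divides $n$ and covers all these $\lambda$.

Thus, as long as uncovered primes remain, one more rank covers a proportion at least $\epsilon/R$ of them. There are at most $\log_2N$ primes to cover. So $R+1+(R/\epsilon)\log\log_2(2N)$ ranks suffice, and we may take $C(R)=R+1+2R/\epsilon$.
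\end{proof}

\section{Functional graphs of generalized cyclotomic mappings}\label{sec3}

\subsection{The rooted trees}\label{subsec3P1}

For a cycle $\gamma$ of $\fb$ of length $\ell$, let $H_\gamma$ be the least $t\geq0$ such that $f^t(C_i)\subseteq\per(f)$ for all $i\in\gamma$. By Lemma \ref{periodicLem}(1), $H_\gamma\leq\ell\mu$. Let $I_\gamma$ be the set of indices that reach $\gamma$ under iteration of $\fb$. For $j\in I_\gamma$, let $\delta_j$ be the least $t\geq0$ with $\fb^{\,t}(j)\in\gamma$, and put
\[
t_j:=\delta_j+H_\gamma,\qquad E_j:=f^{t_j}(C_j)\subseteq P_\gamma.
\]
The classes $E_j$ with $j\in\gamma$ are exactly the $P_i$ with $i\in\gamma$. Define
\[
\Fcal_{i,j}:=\{f^t(C_j):0\leq t\leq t_j,\ \fb^{\,t}(j)=i\},\qquad\Fcal_i:=\bigcup_j\Fcal_{i,j}.
\]
Let $\Pcal_i$ be the partition of $C_i$ in which two points share a block when they lie in the same members of $\Fcal_i$. Blocks are non-empty by convention. We have $C_i\in\Fcal_i$, and $P_i\in\Fcal_i$ whenever $P_i\neq\emptyset$. So each block consists entirely of periodic points or entirely of transient points.

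\begin{proposition}\label{blockProp}
Let $i<d$. The partition $\Pcal_i$ has at most $(\mu+2)^d$ blocks. The indicator function of each block is an explicit signed sum of at most $(\mu+2)^d$ indicator functions of intersections of members of $\Fcal_i$.
\end{proposition}

\begin{proof}
The family $\Fcal_{i,d}$ is empty, so fix $j<d$. If $i$ is transient under $\fb$, then $\Fcal_{i,j}$ has at most one member. Suppose that $i$ lies on a cycle $\gamma$ of length $\ell$. The relevant exponents $t$ lie between $\delta_j$ and $\delta_j+\ell\mu$, and in one residue class modulo $\ell$. So there are at most $\mu+1$ of them. Passing from $t$ to $t+\ell$ applies an affine map, which replaces the modulus of $f^t(C_j)$ by a multiple. Hence any two members of $\Fcal_{i,j}$ are nested or disjoint.

For $F\in\Fcal_{i,j}\cup\{C_i\}$, remove from $F$ the maximal members of $\Fcal_{i,j}$ properly contained in it, and call the result a \emph{$j$-atom}. The removed members are pairwise disjoint. So there are at most $\mu+2$ $j$-atoms, they partition $C_i$, and the indicator function of each is a signed sum of at most $\mu+2$ indicator functions of members of $\Fcal_i$. The blocks of $\Pcal_i$ are the non-empty intersections of one $j$-atom for each $j<d$. Multiplying out gives the claim.
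\end{proof}

The next statement plays the role of the Master Lemma of \cite{BPW}. Its proof uses the short expansion just found in place of full inclusion-exclusion.

\begin{proposition}\label{treeProp}
Let $B'$ be a block of $\Pcal_{i'}$ consisting of transient points, and let $i=\fb(i')$. For $x\in C_i$, the number $|f^{-1}(x)\cap B'|$ depends only on the block of $x$. It is an explicit signed sum of at most $2(\mu+2)^d$ terms. Consequently, the isomorphism type of $\Tree(x)$ depends only on the block of $x$.
\end{proposition}

\begin{proof}
Multiply the expansion of $1_{B'}$ from Proposition \ref{blockProp} by $1-1_{P_{i'}}$. This does not change the function. It annihilates each term that involves a member of $\Fcal_{i'}$ contained in $P_{i'}$, and we drop those terms. Every other member is $f^t(C_j)$ with $t<t_j$. We are left with a signed sum of indicator functions of sets $Z=F_1\cap\cdots\cap F_k$, in which $F_1=C_{i'}$ and each $F_a$ is either $P_{i'}$ or $f^t(C_j)$ with $t<t_j$. We omit the empty sets $Z$. In either case $f(F_a)\in\Fcal_i$.

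Let $\kappa$ be the size of the non-empty fibers of $f$ on $C_{i'}$. The fiber $f^{-1}(x)\cap C_{i'}$ meets $F_a$ exactly when $x\in f(F_a)$. By Lemma \ref{hellyLem},
\[
|f^{-1}(x)\cap Z|=\begin{cases}\gcd(\kappa,|Z|),&\text{if }x\in f(F_a)\text{ for all }a,\\0,&\text{otherwise.}\end{cases}
\]
This depends only on the block of $x$.

So if $x$ and $x'$ share a block, their transient pre-images can be matched in such a way that matched points share a block. Induction on the height of $\Tree(x)$ gives $\Tree(x)\cong\Tree(x')$.
\end{proof}

\begin{remark}\label{registerRem}
The $\Pcal_i$ are the partitions of \cite[Subsection 3.3]{BPW}, described by sets instead of congruences. For $\fb$-transient $i$, the spanning congruences used there define the classes $f^t(C_j)\subseteq C_i$ with $t\geq1$. For $i<d$ on a cycle $\gamma$, they are grouped in \cite[Definition 5.1.2]{BPW} into sequences $\Xcal_{i,u}$ with $-1\leq u\leq H_\gamma$. For $u\geq0$, the sequence $\Xcal_{i,u}$ defines the classes $f^{\delta_j+u}(C_j)\subseteq C_i$ with $j\notin\gamma$. The sequence $\Xcal_{i,-1}$ defines the classes $f^u(C_j)\subseteq C_i$ with $j\in\gamma$ and $1\leq u\leq H_\gamma$.

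A partition-tree register consists of these congruences, a recursive list of the trees, and for each tree the truth value vectors of the blocks that carry it. For $i\in\gamma$, the vector of a block is filed under the largest $u\leq H_\gamma$ such that the block lies in some $f^u(C_j)$ with $j\in\gamma$, and only its entries for $\Xcal_{i,0},\ldots,\Xcal_{i,u}$ are kept. So the register can be copied from a list of all blocks with their trees.
\end{remark}

\subsection{The connected components}\label{subsec3P2}

Let $T(x)$ be the isomorphism type of $\Tree(x)$. The \emph{word} of a periodic point $x$ is the sequence $w(x):=(T(\pi^tx))_{t\in\IZ}$. The components of two periodic points are isomorphic if and only if their cycle lengths agree and their words are shifts of each other.

Fix a cycle $\gamma$ of $\fb$. For $j\in I_\gamma$, let $l_j$ be the least positive integer with $\pi^{l_j}(E_j)=E_j$. By Lemma \ref{periodicLem}(2), for $x\in P_\gamma$ the set $\{u\in\IZ:\pi^ux\in E_j\}$ is empty or a residue class modulo $l_j$. Let $J(x)$ be the set of $j\in I_\gamma$ for which it is non-empty, and note that $\gamma\subseteq J(x)$. For $j\in J(x)$ we call this residue class the \emph{phase} $\varphi_j(x)\in\IZ/l_j\IZ$. Clearly $\varphi_j(\pi^tx)=\varphi_j(x)-t$.

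\begin{lemma}\label{phaseLem}
Let $x\in P_\gamma$ and $j\in I_\gamma$, and let $F=f^t(C_j)$ with $\delta_j\leq t\leq t_j$. Then $x\in F$ if and only if $F\cap\per(f)\neq\emptyset$ and $\pi^{t_j-t}x\in E_j$.
\end{lemma}

\begin{proof}
Put $u=t_j-t$, so that $f^u(F)=E_j$. Necessity is clear. Conversely, assume both conditions. Since $\fb$ permutes $\gamma$, the point $x$ lies in the coset $C_i$ that contains $F$. The class $Y:=f^{-u}(\pi^ux)\cap C_i$ meets $F$, and $Y\cap P_i=\{x\}$. Also $F$ meets $P_i$. By Lemma \ref{hellyLem}, the three classes have a common point, which must be $x$.
\end{proof}

Fix an integer $H\leq d\mu$ that is at least as large as every $H_\gamma$. For $\gamma\subseteq K\subseteq I_\gamma$ and a vector $c$ of residues $c_j\in\IZ/l_j\IZ$, defined at least for $j\in K$, let $\sigma_K(c)\in\{0,\ldots,H,\ast\}^{I_\gamma}$ be the state of $(c_j)_{j\in K}$ in the sense of Subsection \ref{subsec2P2}, with the entries outside $K$ set to $\ast$.

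The state $\sigma_{J(x)}(\varphi(x))$ tells us, for all $j\in I_\gamma$ and $0\leq u\leq H$, whether $\pi^ux\in E_j$. Taking $j\in\gamma$ and $u=0$, we learn which coset contains $x$. Lemma \ref{phaseLem} then gives the block of $x$, and hence $T(x)$. This look-up procedure defines a function $\Theta_\gamma$ from states to tree types. If the look-up does not lead to a block, we let the value be the one-vertex tree. Put
\[
w_K(c):=\bigl(\Theta_\gamma(\sigma_K(c-t\one))\bigr)_{t\in\IZ}.
\]
Then
\begin{equation}\label{wordEq}
w(x)=w_{J(x)}(\varphi(x))\qquad(x\in P_\gamma).
\end{equation}

\subsection{The graph as a whole}\label{subsec3P3}

Let $V$ be the rational vector space with one basis vector $[w]$ for each two-sided sequence $w$ of tree types. We give $V$ the inner product for which this basis is orthonormal. Put
\[
W_n(f):=\sum_{x\in\Fix(f^n)}[w(x)]\in V.
\]

\begin{lemma}\label{criterionLem}
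Let $N$ be a common multiple of all cycle lengths of $f$ and $g$. Then $\Gamma_f\cong\Gamma_g$ if and only if $W_n(f)=W_n(g)$ for all $n\mid N$.
\end{lemma}

\begin{proof}
Necessity is clear. By M\"obius inversion, the vectors $W_n(f)$ determine the number of points with a given cycle length $n$ and a given word. Summing over the distinct shifts of that word and dividing by $n$, we get the number of components of the corresponding type.
\end{proof}

Call $J$ \emph{admissible} if $\gamma\subseteq J\subseteq I_\gamma$ for some (unique) cycle $\gamma$ of $\fb$. The sets $I_\gamma$ partition $\{0,\ldots,d\}$, so there are at most $\sum_\gamma2^{|I_\gamma|-1}\leq2^d$ admissible sets. For such a $J$, put
\[
\Phi_J:=\Bigl\{c\in\prod_{j\in J}\IZ/l_j\IZ:\bigcap_{j\in J}\pi^{-c_j}(E_j)\neq\emptyset\Bigr\},\qquad
\vv_J:=\sum_{c\in\Phi_J}\ \sum_{\gamma\subseteq K\subseteq J}(-1)^{|J\setminus K|}[w_K(c)].
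\]
By Lemma \ref{hellyLem}, $c\in\Phi_J$ if and only if $\pi^{c_{j'}-c_j}(E_j)$ meets $E_{j'}$ for all $j,j'\in J$. By Lemma \ref{periodicLem}(3), each of these conditions is either impossible or a congruence for $c_{j'}-c_j$. Thus $\Phi_J$ is empty or is defined by linear congruences.

The set $\Fix(f^n)$ is invariant under $\pi$, so $|\Fix(f^n)\cap C_i|$ is the same for all $i\in\gamma$. Define
\[
D_J(n):=\begin{cases}\gcd\bigl(|\Fix(f^n)\cap C_i|,\ |E_j|:j\in J\bigr),&\text{if $\Fix(f^n)$ meets $E_j$ for all }j\in J,\\0,&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{linearProp}
We have $W_n(f)=\sum_JD_J(n)\vv_J$, the sum being over all admissible $J$. For every $N$, each $D_J$ is a strong divisibility function on the divisors of $N$, and its non-zero values divide $q-1$.
\end{proposition}

\begin{proof}
Let $x\in P_\gamma$. By (\ref{wordEq}) and M\"obius inversion over subsets,
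\[
[w(x)]=\sum_{\gamma\subseteq J\subseteq J(x)}\ \sum_{\gamma\subseteq K\subseteq J}(-1)^{|J\setminus K|}[w_K(\varphi(x))].
\]
Sum this over $x\in\Fix(f^n)\cap P_\gamma$. For fixed $J$, group the points by $c=(\varphi_j(x))_{j\in J}\in\Phi_J$. The points belonging to $c$ form the set $\Fix(f^n)\cap\bigcap_{j\in J}\pi^{-c_j}(E_j)$. By invariance, $\Fix(f^n)$ meets $\pi^{-c_j}(E_j)$ if and only if it meets $E_j$. So by Lemmas \ref{hellyLem} and \ref{periodicLem}(4), this set has exactly $D_J(n)$ elements, for every $c\in\Phi_J$. Summing over $\gamma$ gives the formula.

The support of $D_J$ is clearly closed under multiples. Let $m$ and $n$ lie in it. In each $C_i$ with $i\in\gamma$, the sets $\Fix(f^m)$ and $\Fix(f^n)$ cut out classes that meet, by Lemma \ref{periodicLem}(4). Their intersection is the class cut out by $\Fix(f^{\gcd(m,n)})$. By Lemma \ref{hellyLem}, its size is the gcd of the two sizes, and $\Fix(f^{\gcd(m,n)})$ meets every $E_j$ with $j\in J$. Hence $D_J(\gcd(m,n))=\gcd(D_J(m),D_J(n))$. Finally, the size of any class divides $q-1$.
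\end{proof}

\section{Examples}\label{sec4}

In all examples, $\fb(j)=0$ for every $j<d$. We use Linnik's theorem \cite{Lin}: for $m\geq2$, the least prime congruent to $1$ modulo $m$ is at most $m^{O(1)}$.

\subsection{Many rooted trees}

\begin{proposition}\label{manyTreesProp}
For all $d,k\geq1$ there are a prime $q$ with $\log q=O(d^2k)$ and an index $d$ generalized cyclotomic mapping of $\IF_q$ with at least $k^d$ pairwise non-isomorphic trees $\Tree(x)$.
\end{proposition}

\begin{proof}
Choose primes $p_0=2,p_1,\ldots,p_{d-1}$ with $2p_j<p_{j+1}<4p_j$, and let $a$ be their product. Let $q$ be the least prime congruent to $1$ modulo $da^{3k}$. Put $A_0(x)=ax$ and $A_j(x)=p_j^{2k}x$ for $1\leq j<d$. Consider the $k^d$ points $x=\prod_jp_j^{v_j}\in C_0$ with
\[
k\leq v_0<2k\leq v_j<3k\qquad(1\leq j<d).
\]
They are transient, because the periodic points in $C_0$ are multiples of $a^{3k}$.

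For $0\leq t\leq v_0$, the congruence $a^ty\equiv x\pmod s$ is solvable, and every solution has $\nu_{p_j}(y)=v_j-t$ for all $j$. Such a $y$ has $a$ pre-images in $C_0$ if $t<v_0$, and none if $t=v_0$. For $j\geq1$ it has $p_j^{2k}$ pre-images in $C_j$ if $t\leq v_j-2k$, and none otherwise. These last pre-images are leaves. Since $v_j-2k<v_0$, the tree $\Tree(x)$ has height $v_0$. Its non-leaves at depth $t<v_0$ have in-degree
\[
a+\sum_{j\geq1:\ t\leq v_j-2k}p_j^{2k}.
\]
The numbers $p_j^{2k}$ have distinct subset sums, so the tree determines all the $v_j$.
\end{proof}

\subsection{Many connected components}

\begin{proposition}\label{manyCompProp}
There is a constant $c>0$ such that, for infinitely many primes $q$, the functional graph of some index $3$ generalized cyclotomic mapping of $\IF_q$ has at least $q^c$ pairwise non-isomorphic components.
\end{proposition}

\begin{proof}
For $l\geq2$, choose primes $p_1\equiv1\pmod l$, $p_2\equiv1\pmod{lp_1}$ and $q\equiv1\pmod{3p_1p_2}$ with $q\leq l^{O(1)}$. Let $a$ be a unit modulo $s$ that has order $l$ modulo both $p_1$ and $p_2$. Put $A_0(x)=ax$ and $A_j(x)=p_jx+1$ for $j=1,2$. For $e\in\IZ/l\IZ$, take $x_e\in C_0$ with $x_e\equiv1\pmod{p_1}$ and $x_e\equiv a^{-e}\pmod{p_2}$. The vertex $a^tx_e$ on its cycle receives $p_1$ leaves from $C_1$ exactly when $t\equiv0\pmod l$. It receives $p_2$ leaves from $C_2$ exactly when $t\equiv e\pmod l$. As $0,p_1,p_2,p_1+p_2$ are distinct, the isomorphism type of the component determines $e$.
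\end{proof}

\subsection{Encoding a Boolean formula}

Representing clauses by residue classes goes back to Stockmeyer and Meyer \cite{SM}. We combine this with a parity twist in the manner of Cai, F\"urer and Immerman \cite{CFI}.

\begin{proposition}\label{satProp}
Let a Boolean formula in conjunctive normal form have $m\geq2$ clauses of three literals each. Let $d=6m+1$ divide $q-1$, and suppose that we know $4m$ pairwise coprime divisors of $s$ greater than $1$. Then we can construct, in time polynomial in $m$ and $\log q$, index $d$ generalized cyclotomic mappings $f$ and $g$ of $\IF_q$ such that $\Gamma_f\cong\Gamma_g$ if and only if the formula is unsatisfiable.
\end{proposition}

\begin{proof}
Assign distinct ones of the given divisors to the variables and the clauses: $u_v$ to the variable $v$, and $n_k$ to the $k$-th clause. Put $n_{m+1}:=n_1$. Say that $x\in\IZ/s\IZ$ \emph{satisfies} the literal $v$ if $x\equiv1\pmod{u_v}$, and the literal $\neg v$ if $x\equiv0\pmod{u_v}$.

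Both mappings are the identity on $C_0$. We use one further coset for each clause $k$, each of its three literals, and each $\varepsilon\in\{0,1\}$. Let $v$ be the variable of the literal. Then $f$ maps that coset to $C_0$ by $x\mapsto u_vn_kn_{k+1}x+b$, where $b$ satisfies the literal and is congruent to $\varepsilon$ modulo both $n_k$ and $n_{k+1}$. The mapping $g$ is the same, except that for $k=m$ we take $b\equiv1-\varepsilon\pmod{n_1}$.

Apart from the isolated fixed point $0_{\IF_q}$, each graph consists of the fixed points $x\in C_0$ with leaves attached. In $\Gamma_f$, the number of leaves at $x$ is $\sum_ke_k(x)b_k(x)$. Here $b_k(x)$ is $n_kn_{k+1}$ times the sum of the $u_v$ over the literals of clause $k$ that $x$ satisfies. The factor $e_k(x)$ is $1$ if the residues of $x$ modulo $n_k$ and $n_{k+1}$ are both $0$ or both $1$, and it is $0$ otherwise. For $\Gamma_g$, the factor $e_m$ is replaced by its twisted version. Thus $\Gamma_f\cong\Gamma_g$ if and only if the polynomial
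\[
\sum_xY^{\sum_ke_k(x)b_k(x)}=\sum_{S\subseteq\{1,\ldots,m\}}\ \sum_x\ \prod_{k\in S}e_k(x)\prod_{k\in S}\bigl(Y^{b_k(x)}-1\bigr)
\]
is the same for $f$ and $g$.

The $e_k$ depend only on the residues modulo the $n_k$, and the $b_k$ only on the residues modulo the $u_v$. If $m\notin S$, the terms for $f$ and $g$ coincide. If $m\in S$ but $k_0\notin S$ for some $k_0<m$, exchange the residues $0$ and $1$ modulo each of $n_1,\ldots,n_{k_0}$. This turns the term for $f$ into the term for $g$. For $S=\{1,\ldots,m\}$, exactly two vectors of residues modulo the $n_k$ make all $e_k$ equal to $1$ for $f$, and none does so for $g$.

So the difference of the two polynomials is a positive multiple of $\sum_x\prod_{k=1}^m(Y^{b_k(x)}-1)$. If the formula is unsatisfiable, every summand vanishes. Otherwise the sum is positive at $Y=2$.
\end{proof}

\section{Algorithmic complexity analysis}\label{sec5}

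\subsection{Framework and main results}\label{subsec5P1}

We use the query model of \cite[Subsection 5.1]{BPW}. The coefficients $a_i$ are given either as $0$ or powers of an unspecified primitive element, or as residues modulo a given primitive polynomial. A \emph{query} asks for a discrete logarithm in $\IF_q$, or for a discrete logarithm, a multiplicative order or a factorization with a modulus below $q^2$. By Shor's algorithms \cite{Shor}, a quantum computer answers each query without error in expected time $\log^{O(1)}q$; see \cite[Lemma 5.1.6]{BPW}. All our other steps are classical and deterministic. Computing $\fb$ and the $A_i$ takes $O(d)$ queries and $O(d\log^{1+o(1)}q)$ bit operations \cite[Proposition 5.1.8]{BPW}. Implied constants are absolute unless a subscript says otherwise.

\begin{theorem}\label{mainTheo}
Let $f$ be an index $d$ generalized cyclotomic mapping of $\IF_q$.
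\begin{enumerate}
\item Problems 2 and 3 can be solved with $(\mu+2)^{O(d)}\log^{1+o(1)}q$ bit operations and $O(d)$ queries. In particular, for fixed $d$ they take expected quantum time polynomial in $\log q$, for every $q$.
\item There are at most $d(\mu+2)^d+1$ isomorphism types of trees $\Tree(x)$. For each $d$ there is a constant $c_d>0$ such that, for infinitely many primes $q$, some $f$ has at least $c_d\log^dq$ types. Hence no bound of the form $(\mu+2)^{o(d)}\log^{O(1)}q$ holds for Problem 2.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{isoTheo}
Let $f$ and $g$ be generalized cyclotomic mappings of $\IF_q$, each of index at most $d$. The following can be decided with $O(d^2)$ queries.
\begin{enumerate}
\item Whether the components of two given vertices of $\Gamma_f$ and $\Gamma_g$ are isomorphic, using $(d\mu+2)^{O(d^2)}\log^{O(1)}q$ bit operations.
\item Whether $\Gamma_f\cong\Gamma_g$, using $\bigl((d\mu+2)^{O(d^2)}+2^{O(d)}L\bigr)\log^{O(1)}q$ bit operations, where
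\[
L=\min\bigl\{(\tau(q-1)+1)^{2d},\ (\log q)^{O_d(\log\log q)}\bigr\}.
\]
\end{enumerate}
For fixed $d$, task (1) thus takes expected quantum polynomial time for every $q$. Task (2) takes expected quantum quasi-polynomial time for every $q$, and polynomial time for a set of prime powers $q$ of relative density $1$.
\end{theorem}

\begin{theorem}\label{hardTheo}
Suppose that some algorithm decides whether $\Gamma_f\cong\Gamma_g$ in time $2^{o(d)}\log^{O(1)}q$, for mappings of index $d$ whose coefficients are given as powers of a primitive element, even if only for $q$ a power of $2$. Then 3-SAT with $m$ clauses can be decided in time $2^{o(m)}$ by an algorithm of the same kind (classical or quantum).
\end{theorem}

For classical algorithms, this conclusion contradicts the Exponential Time Hypothesis, by \cite{IPZ}. For quantum algorithms, it contradicts the quantum form of that hypothesis.

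\subsection{Proof of Theorem \ref{mainTheo}}

Images and intersections of classes are computed with $O(\log^{1+o(1)}q)$ bit operations each. Problem 2 is solved as follows.
\begin{enumerate}
\item Compute $\fb$ and the $A_i$. Find each $H_\gamma$ by taking images of the cosets in $\gamma$ until their sizes stop decreasing. List the families $\Fcal_{i,j}$ and the atoms.
\item For each $i<d$ and each choice of one $j$-atom for every $j<d$, compute the size of the intersection from the expansion in Proposition \ref{blockProp}. Keep the non-empty intersections, which are the blocks, and record which members of $\Fcal_i$ contain them. Add the block $C_d$.
\item For each block $B$ and each transient block $B'$, use Proposition \ref{treeProp} to compute the number of pre-images in $B'$ of a point of $B$.
\item Draw an arc $B'\rightarrow B$ when this number is positive. The height of the tree increases along each arc, so this digraph is acyclic. Go through the blocks in topological order. Describe the tree of $B$ by the sorted list of the numbers of its child trees, with multiplicities, and give it a new number if that list has not appeared before. This is the numbering of \cite[Example 3.2]{AHU}, with multiplicities as in \cite{BPW}.
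\item Write out the register as in Remark \ref{registerRem}.
\end{enumerate}
There are at most $d(\mu+2)^d+1$ blocks. Each step uses a number of arithmetic operations and comparisons that is polynomial in $d$ and $(\mu+2)^d$. Only Step 1 uses queries. This proves the bound for Problem 2 and the upper bound in (2).

For Problem 3, let $r$ be the given periodic point and $l$ its cycle length. One query finds its coset and its coordinate. Let $r\in P_\gamma$, where $\gamma$ has length $\ell$. Applying Lemma \ref{periodicLem}(3) to the classes $\{r\}$ and $E_j$, we find $J(r)$, and the phases $\varphi_j(r)$ with their moduli $l_j$, using $O(d)$ queries. For $j\in J(r)$ we have $\ell\mid l_j\mid l$.

Let $F=f^t(C_j)$ be a member of $\Fcal_i$ with $i\in\gamma$. By Lemma \ref{phaseLem}, the cycle of $r$ avoids $F$ if $j\notin J(r)$ or $F\cap P_i=\emptyset$. Otherwise $f^u(r)\in F$ if and only if
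\[
u\equiv\varphi_j(r)-(t_j-t)\pmod{l_j}.
\]
Substitute these conditions for the congruences in the register. For each residue of $u$ modulo $\ell$, this gives a partition of the $l/\ell$ corresponding positions on the cycle by congruences, with a tree number on each block. That is the description required in \cite[Subsubsection 5.2.3]{BPW}. The cost is within the stated bound, since the register has $(\mu+2)^{O(d)}$ entries.

Finally, fix $d$ and let $k\rightarrow\infty$ in Proposition \ref{manyTreesProp}. This gives at least $c_d\log^dq$ trees, all of which a register must list. Since $\mu\leq\log_2q$, the last assertion of (2) follows by taking $d$ large. \qed

\subsection{The isomorphism problem}

\begin{proof}[Proof of Theorem \ref{isoTheo}]
We compute the blocks and trees of both mappings as above, with one common numbering of the trees. We use one value $H\leq d\mu$ for both. With $O(d^2)$ applications of Lemma \ref{periodicLem}(3), we find all periods $l_j$ and the congruences defining all the sets $\Phi_J$.

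Both parts rest on the following observation. Consider two families of words $w_K(c)$ and $w_{K'}(c')$, each belonging to $f$ or to $g$. Regard $(c,c')$ as a single vector with at most $2d+2$ entries. Let $\Bcal$ be the set of its states in which the two look-up functions $\Theta$ give different trees. Then $w_K(c)=w_{K'}(c')$ if and only if $\sigma((c,c')-t\one)\notin\Bcal$ for all $t$. So Lemma \ref{countLem} counts the pairs $(c,c')\in\Psi$ with equal words, for any set $\Psi$ allowed there, in $(d\mu+2)^{O(d^2)}\log^{O(1)}q$ bit operations.

(1) Applying each mapping $d+d\mu$ times, we may assume that the given vertices $x$ and $x'$ are periodic. Lemma \ref{periodicLem}(3) gives their cycle lengths and phases. If the lengths differ, the components are not isomorphic. Otherwise, apply the observation with $K=J(x)$, $K'=J(x')$ and
\[
\Psi=\{(\varphi(x),\varphi(x')-u\one):u\in\IZ\}.
\]
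By (\ref{wordEq}), the components are isomorphic exactly when the count is positive.

(2) Let $N=d!\,(q-1)\phi(q-1)$. By Lemma \ref{periodicLem}(1), it is a multiple of all cycle lengths, and two queries give its factorization. By Proposition \ref{linearProp},
\[
W_n(f)-W_n(g)=\sum_{r=1}^RD_r(n)\vv_r,\qquad R\leq2^{d+1},
\]
where the $\vv_r$ are the vectors $\vv_J$ of $f$ and the negatives of those of $g$. We proceed as follows.
\begin{enumerate}
\item[(a)] Compute the Gram matrix $G_{rr'}=\langle\vv_r,\vv_{r'}\rangle$. Up to sign, each entry has the form
\[
\sum_{K,K'}(-1)^{|J\setminus K|+|J'\setminus K'|}\,\bigl|\{(c,c')\in\Phi_J\times\Phi_{J'}:w_K(c)=w_{K'}(c')\}\bigr|,
\]
so the observation applies.
\item[(b)] Compute all ranks of the $D_r$. A value $D_r(n)$ is found in polynomial time, by repeated squaring of affine maps and solving linear congruences. To find $\rho_{D_r}(k)$, start from $N$ and divide by primes for as long as the value of $D_r$ stays positive and divisible by $k$. There are at most $R(1+\log_2q)$ ranks, since we must have $k\mid q-1$.
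\item[(c)] List the distinct least common multiples of at most $C(R)\log\log(16N)$ ranks, including the empty one, $1$. This is done by breadth-first search, adjoining one rank at a time and discarding repetitions.
\item[(d)] Answer that the graphs are isomorphic if and only if $\sum_{r,r'}G_{rr'}D_r(n)D_{r'}(n)=0$ for every listed $n$.
\end{enumerate}
The sum in (d) is the squared norm of $W_n(f)-W_n(g)$. So the answer is correct by Lemma \ref{criterionLem} and Proposition \ref{testProp}.

It remains to bound the length of the list in (c). For fixed $d$ we combine $O_d(\log\log q)$ out of $O_d(\log q)$ ranks, which gives the second term in $L$. For the first term, note that a listed $n$ is the least common multiple of all ranks that divide it. So it is determined by the values $D_r(n)$, and hence by $\Fix(f^n)$ and $\Fix(g^n)$. By Lemma \ref{periodicLem}(4), two non-empty sets $\Fix(f^n)\cap C_i$ of the same size are equal. Thus $\Fix(f^n)$ is determined by one number for each of the at most $d$ cycles of $\fb$ other than the one belonging to $0_{\IF_q}$. Each of these numbers is $0$ or a divisor of $q-1$. The same holds for $g$, so the list has at most $(\tau(q-1)+1)^{2d}$ entries.

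For the last assertion, we use Titchmarsh's bound $\sum_{p\leq x}\tau(p-1)=O(x)$ \cite{Tit}. It shows that $\tau(p-1)\leq\log^2p$ for almost all primes $p$. Almost all prime powers are primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardTheo}]
Take a formula with $m\geq2$ clauses, and put $d=6m+1$. Let $k$ be the product of the first $\lceil\log_2(4m+2)\rceil$ primes. Then $k=m^{O(\log\log m)}$, and $k$ has at least $4m+2$ divisors.

For each divisor $e\neq1,6$ of $k$, let $M_e$ be the largest divisor of $2^e-1$ that is coprime to all $2^{e'}-1$ with $1\leq e'<e$. These numbers are pairwise coprime divisors of $2^k-1$, and they can be computed with gcds. By Zsigmondy's theorem \cite{Zsi}, $2^e-1$ has a prime divisor dividing no earlier term whenever $e\neq1,6$. So $M_e>1$.

Put $Q=2^{k\phi(d)}$ and $q=Q^d$. Since $d$ is odd, $Q\equiv1\pmod d$. Hence $d$ divides $1+Q+\cdots+Q^{d-1}$, and $d(2^k-1)$ divides $q-1$. Now Proposition \ref{satProp} applies, with $\log q=m^{O(\log\log m)}$. The assumed algorithm decides satisfiability in time $2^{o(m)}m^{O(\log\log m)}=2^{o(m)}$.
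\end{proof}

\section{Open problems}\label{sec6}

For fixed $d$, only Step (c) in the proof of Theorem \ref{isoTheo} is not known to take polynomial time for all $q$. The loss comes from the last paragraph of the proof of Proposition \ref{testProp}, where each new rank covers only a fixed proportion of the remaining primes. A positive answer to the following problem would give quantum polynomial time over every finite field.

\begin{problem}
Can the bound $C(R)\log\log(16N)$ in Proposition \ref{testProp} be replaced by one that depends only on $R$?
\end{problem}

For Problem 2, the size of the output forces the exponent of $\mu$ to grow with $d$. This argument does not apply to a decision problem, and Theorem \ref{hardTheo} leaves room for the following.

\begin{problem}
Is there a function $F$ such that $\Gamma_f\cong\Gamma_g$ can be decided in quantum time $F(d)\log^{O(1)}q$, with an exponent independent of $d$? If so, can one take $F(d)=2^{O(d)}$?
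\end{problem}

\end{document}
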